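\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QMod}{{}_{Q,A}\mathrm{Mod}}

\setlist[enumerate]{label=\textup{(\roman*)},itemsep=4pt}
\setlist[itemize]{itemsep=4pt}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{DefIntro}[ThmIntro]{Definition}

\begin{document}

\setlength{\parindent}{0pt}
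\setlength{\parskip}{7pt}

\title[A short construction of minimal semiinjective resolutions]{A short construction of minimal semiinjective resolutions of $Q$-shaped diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holm and J\o rgensen proved that every object of the $Q$-shaped derived category has a unique minimal semiinjective resolution. The main step is to split a semiinjective object into a minimal summand and an injective summand, which they do by working at each vertex of $Q$.

\medskip
\noindent
We obtain the splitting in a few lines: the injective summand is the injective envelope of a maximal direct sum of injective subobjects. The argument makes no reference to the vertices of $Q$. We also give elementary proofs of uniqueness and of the characterisations of minimality.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

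This paper gives a short proof of the theorem of Holm--J\o rgensen \cite{HJ-min} that minimal semiinjective resolutions exist and are unique in $\cD_Q(A)$, the $Q$-shaped derived category of a ring $A$.

The category $\cD_Q(A)$ was constructed in \cite{HJ-JLMS} and is surveyed in \cite{HJ-intro}. Suitable choices of $Q$ give the derived categories of chain complexes, $N$-complexes, periodic complexes, and differential modules. For chain complexes, minimal semiinjective resolutions go back to Avramov--Foxby--Halperin and Foxby. They are treated by Christensen--Foxby--Holm \cite[app.\ B]{CFH}, Enochs--Jenda--Xu \cite{EJX}, Garc\'{\i}a Rozas \cite[secs.\ 2.3 and 2.4]{GR}, and Krause \cite[app.\ B]{Krause}. For general $Q$, the only earlier proof known to us is the one in \cite{HJ-min}.

We work under the hypotheses of \cite{HJ-min} and keep its notation.
\begin{itemize}
  \item $A$ is an algebra over a commutative, noetherian, hereditary ring $\Bbbk$, and $\Mod(A)$ is its category of left modules.

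  \item $Q$ is a small $\Bbbk$-preadditive category as in \cite[Setup 1.1]{HJ-intro}. Thus it is Hom finite and locally bounded, and it has a Serre functor, the strong retraction property, and a nilpotent pseudoradical.

  \item $\QMod$ is the Grothendieck category of $\Bbbk$-linear functors $Q \to \Mod(A)$. Objects and morphisms belong to this category unless we say otherwise.

  \item $f \sim g$ means that $f-g$ factors through an injective object. The group of morphisms $X \to Y$ modulo $\sim$ is denoted by $[X,Y]$.

  \item $\cE$ is the class of \emph{exact} objects, those whose underlying functor $Q \to \Mod(\Bbbk)$ has finite projective dimension; see \cite[def.\ 4.1]{HJ-JLMS}.

  \item $\cD_Q(A)$ is the localisation of $\QMod$ at the \emph{weak equivalences}, which are described in (P3) of Section \ref{sec:prelim}.
\end{itemize}

\begin{center}
{\bf Minimal semiinjective resolutions}
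\end{center}

The following definition and theorems are due to Holm--J\o rgensen. They carry the same letters as in the arXiv version of \cite{HJ-min}, whose numbering we use throughout.

\begin{DefIntro}
An object $I$ is \emph{semiinjective} if $\Ext^1(E,I)=0$ for all exact $E$. It is \emph{minimal semiinjective} if, in addition, it has no non-zero injective subobject. A weak equivalence from $X$ to a (minimal) semiinjective object is called a \emph{(minimal) semiinjective resolution} of $X$.
\end{DefIntro}

\begin{ThmIntro}
\label{thm:B}
\leavevmode
\begin{enumerate}
  \item Every object admits a minimal semiinjective resolution.
  \item Every semiinjective object is the direct sum of a minimal semiinjective object and an injective object.
\end{enumerate}
\end{ThmIntro}

\begin{ThmIntro}
\label{thm:C}
Every weak equivalence between minimal semiinjective objects is invertible in $\QMod$.
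\end{ThmIntro}

\begin{ThmIntro}
\label{thm:D}
Let $x \colon X \to I$ and $x' \colon X \to I'$ be minimal semiinjective resolutions. There is a morphism $i \colon I \to I'$ with $ix \sim x'$. Any two such morphisms agree modulo $\sim$, and all of them are invertible in $\QMod$.
\end{ThmIntro}

We prove these three theorems, and also the equivalence of the seven descriptions of minimality in \cite[thm.\ 2.1]{HJ-min}; see Theorem \ref{thm:char}.

\begin{center}
{\bf The method and earlier work}
\end{center}

The central statement is Theorem \ref{thm:B}(ii). Given a semiinjective object $I$, the proof in \cite{HJ-min} chooses at each vertex $q$ a maximal submodule $D_q \subseteq I(q)$ for which $Q(q,-) \otimes_\Bbbk D_q \to I$ is monic. It shows that $D_q$ is injective, using that $I(q)$ is injective \cite[thm.\ E]{HJ-TAMS} and that $Q(q,-) \otimes_\Bbbk -$ preserves essential extensions. It then shows that the sum of the resulting subobjects is direct and injective. Finally, it proves that a complement is minimal by a vertexwise criterion, which rests on the classification of the injective objects of $\QMod$.

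None of these steps is needed here. Our model is the observation of Matlis \cite[sec.\ 1]{Matlis} that a module over a noetherian ring has a maximal injective submodule, whose complement contains no non-zero injective module. Without a noetherian hypothesis, a direct sum of injective subobjects of $I$ need not be injective. However, it is always \emph{exact}, so its injective envelope fits inside $I$. Applying this to a maximal direct sum proves the theorem.

That the injective envelope of an exact subobject fits inside $I$ is already in \cite[lem.\ 1.3 and proof of thm.\ 2.1]{HJ-min}, where it serves to compare two notions of minimality; for chain complexes see also \cite{EJX} and \cite[sec.\ 2.3]{GR}. We reprove it as Lemma \ref{lem:envelope}. Our contribution is to notice that it gives the decomposition directly.

For uniqueness, \cite{HJ-min} passes through the triangulated stable category of semiinjective objects, and points out a connection with Roig's minimal models \cite{Roig}. We use instead the classical fact that an endomorphism of an injective object with essential kernel lies in the Jacobson radical; see \cite[thm.\ 13.1]{Lam}. The argument, given in full in Lemma \ref{lem:radical}, has relatives in \cite[app.\ B]{Krause} and \cite[sec.\ 4]{RS}.

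\begin{center}
{\bf Structure of the paper}
\end{center}

Section \ref{sec:prelim} contains three lemmas, and Section \ref{sec:main} deduces Theorems \ref{thm:B}, \ref{thm:C}, \ref{thm:D}. These two sections are independent of the rest. Section \ref{sec:char} treats the characterisations of minimality. Section \ref{sec:Gorenstein} applies the same method to Gorenstein injective objects.

\section{Preliminary results}
\label{sec:prelim}

This section lists the facts we import and proves three lemmas. Only the first lemma is needed for Theorem \ref{thm:B}.

The following properties belong to the construction of $\cD_Q(A)$ in \cite{HJ-JLMS}, on which \cite{HJ-min} also builds.
\begin{enumerate}[label=\textup{(P\arabic*)}]
  \item Injective objects are exact, coproducts of exact objects are exact, and the quotient of an exact object by an exact subobject is exact.

  \item Every object admits a monomorphism with exact cokernel into a semiinjective object.

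  \item The weak equivalences are the composites $\pi\iota$ where $\iota$ is a monomorphism with exact cokernel and $\pi$ is an epimorphism with injective kernel.
\end{enumerate}
Property (P1) comes from \cite[thm.\ 4.4]{HJ-JLMS}; closure under coproducts holds because $\cE$ is the left half of a cotorsion pair. Property (P2) is the completeness of that cotorsion pair \cite[thm.\ 5.9]{HJ-JLMS}. We do not use the covers and envelopes which that theorem also provides. In (P3), the morphisms $\iota$ and $\pi$ are the trivial cofibrations and trivial fibrations of the injective model structure; see \cite[thm.\ 6.1(b) and prop.\ 6.3]{HJ-JLMS}.

As in any Grothendieck category, each object $X$ is an essential subobject of an injective object $\widehat{X}$, its injective envelope \cite[prop.\ V.2.5 and cor.\ X.4.3]{Stenstrom}. Recall that a morphism is monic if its restriction to an essential subobject is monic.

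\begin{Lemma}
\label{lem:envelope}
Let $I$ be semiinjective. Every morphism from an exact object $E$ to $I$ extends to $\widehat{E}$. Consequently, every exact subobject of $I$ lies in an injective subobject of $I$.
\end{Lemma}

\begin{proof}
The quotient $\widehat{E}/E$ is exact by (P1), so $\Ext^1(\widehat{E}/E,I)=0$ and the extension exists. If $E \to I$ is monic, then so is $\widehat{E} \to I$, because $E$ is essential in $\widehat{E}$.
\end{proof}

The next lemma is a standard property of fibrant objects, compare \cite[prop.\ 1.1]{HJ-min}. Here is a direct proof.

\begin{Lemma}
\label{lem:lifting}
Let $I$ be semiinjective. If $w \colon X \to Y$ is a weak equivalence, or merely becomes invertible in $\cD_Q(A)$, then $w^* \colon [Y,I] \to [X,I]$ is bijective.
\end{Lemma}

\begin{proof}
It suffices to treat weak equivalences, since $[-,I]$ then factors through the localisation $\cD_Q(A)$. An epimorphism with injective kernel splits and is invertible modulo $\sim$. By (P3) we may therefore assume that $w$ is monic with exact cokernel $E$.

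Now $w^*$ is surjective because $\Ext^1(E,I)=0$. Suppose that $f \colon Y \to I$ satisfies $fw=ba$, where $X \xrightarrow{a} J \xrightarrow{b} I$ and $J$ is injective. Write $a=a'w$ with $a' \colon Y \to J$. Then $f-ba'$ factors through $E$, hence through $\widehat{E}$ by Lemma \ref{lem:envelope}. Thus $f \sim ba' \sim 0$.
\end{proof}

\begin{Lemma}
\label{lem:radical}
Let $X$ be any object without non-zero injective subobjects. Then every endomorphism $f \sim \id_X$ is invertible.
\end{Lemma}

\begin{proof}
Write $f=\id_X-ba$, where $X \xrightarrow{a} J \xrightarrow{b} X$ and $J$ is injective. Suppose that $U \subseteq J$ meets $\Ker b$ trivially, and choose $\widehat{U}$ inside $J$. Then $b$ is monic on $U$, so it embeds $\widehat{U}$ in $X$, which forces $U=0$. Hence $\Ker b$ is essential in $J$.

The morphism $u=\id_J-ab$ is the identity on $\Ker b$, so it is monic. Its image is injective, hence a summand of $J$, and it contains the essential subobject $\Ker b$. So $u$ is invertible. Multiplying out shows that $\id_X+bu^{-1}a$ is a two-sided inverse of $f$.
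\end{proof}

\section{Main theorems}
\label{sec:main}

This section proves the three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(ii) Let $I$ be semiinjective. A sum of subobjects is direct as soon as its finite subsums are direct. So by Zorn's Lemma there is a maximal set $\cJ$ of non-zero injective subobjects of $I$ whose sum is direct. This sum is exact by (P1), so it lies in an injective subobject $J'$ of $I$ by Lemma \ref{lem:envelope}. Write $I=I' \oplus J'$. The summand $I'$ is semiinjective. It is minimal, since a non-zero injective subobject of $I'$ would meet the sum of $\cJ$ trivially and could be added to $\cJ$.

(i) Given $X$, use (P2) to choose a monomorphism $X \to I$ with exact cokernel and $I$ semiinjective. Write $I=I' \oplus J'$ as in (ii). The projection $I \to I'$ has injective kernel, so $X \to I \to I'$ is a weak equivalence by (P3).
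\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $i \colon I \to I'$ be a weak equivalence between minimal semiinjective objects. We use only the following property of $i$, supplied by Lemma \ref{lem:lifting}:
\begin{equation}
\label{eq:star}
\tag{$*$}
  i^* \colon [I',L] \to [I,L] \text{ is bijective for every semiinjective } L.
\end{equation}
Surjectivity for $L=I$ gives $g \colon I' \to I$ with $gi \sim \id_I$. Then $igi \sim i$, so injectivity for $L=I'$ gives $ig \sim \id_{I'}$. By Lemma \ref{lem:radical}, both $gi$ and $ig$ are invertible. Hence so is $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma \ref{lem:lifting}, the map $x^* \colon [I,I'] \to [X,I']$ is bijective. So $i$ exists and is unique modulo $\sim$. For any such $i$ and any semiinjective $L$, we have $x^* \circ i^*=(x')^*$ on $[I',L]$, and both $x^*$ and $(x')^*$ are bijective. Thus $i$ satisfies \eqref{eq:star}, and it is invertible by the preceding proof.
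\end{proof}

\begin{Remark}
\label{rmk:general}
Everything so far works in any Grothendieck category with a class $\cE$ satisfying (P1) and (P2), if weak equivalences are defined by (P3). Theorem \ref{thm:B}(ii) needs only (P1). In particular, Theorems \ref{thm:B}, \ref{thm:C}, \ref{thm:D} hold whenever \cite[thm.\ 6.1]{HJ-JLMS} constructs $\cD_Q(A)$. There, nilpotence is not assumed, retraction replaces strong retraction, and $\Bbbk$ may be any Gorenstein ring over which $A$ has finite projective dimension.
\end{Remark}

\section{Characterisations of minimality}
\label{sec:char}

This section recovers \cite[thm.\ 2.1]{HJ-min}. Three of its conditions mention the vertices of $Q$, so we now need the following parts of the standing hypotheses.
\begin{itemize}
  \item Each $Q(p,q)$ is a finitely generated projective $\Bbbk$-module.

  \item The Serre functor is an automorphism $S$ of $Q$ with natural isomorphisms $Q(q,r) \cong \Hom_\Bbbk(Q(r,Sq),\Bbbk)$.

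  \item The pseudoradical is a nilpotent ideal $\fr$ of $Q$ with $\fr(p,q)=Q(p,q)$ for $p \neq q$, and $Q(q,q)=\Bbbk \oplus \fr(q,q)$, where the first summand is spanned by $\id_q$.
\end{itemize}
For an $A$-module $M$, put
\[
  F_qM = Q(q,-) \otimes_\Bbbk M
  \quad\text{and}\quad
  G_qM = \Hom_\Bbbk(Q(-,q),M).
\]
By the first two items, $F_q$ preserves exact sequences and $F_q \cong G_{Sq}$. The object $F_qM$ lies in $\cE$, because $Q(q,-) \otimes_\Bbbk -$ turns a $\Bbbk$-projective resolution of $M$ of length at most one into a projective resolution of the underlying functor of $F_qM$.

The functor $F_q$ is left adjoint to evaluation at $q$; see \cite[cor.\ 3.9]{HJ-JLMS}. The adjoint of $\mu \colon M \to X(q)$ is $\mu^\sharp=\varepsilon_X \circ F_q\mu \colon F_qM \to X$, where $\varepsilon$ is the counit. One recovers $\mu$ by restricting $\mu^\sharp$ to the summand $\id_q \otimes M \cong M$ of $(F_qM)(q)$.

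The following lemma takes the place of the classification of injective objects. Its proof adapts the socle argument behind \cite[prop.\ 7.19 and lem.\ 7.28]{HJ-JLMS}.

\begin{Lemma}
\label{lem:socle}
Every non-zero injective object $J$ contains a copy of $F_qD$ for some vertex $q$ and some non-zero injective $A$-module $D$.
\end{Lemma}

\begin{proof}
For an object $X$, let $KX \subseteq X$ be the subobject of elements annihilated by $\fr$. It is essential in $X$: starting from a non-zero element, apply morphisms in $\fr$ for as long as the result can be kept non-zero. This stops because $\fr$ is nilpotent.

Choose $p$ with $M=(KJ)(p) \neq 0$, and let $D$ be the injective envelope of the $A$-module $M$. An element of $(G_pD)(r)=\Hom_\Bbbk(Q(r,p),D)$ is annihilated by $\fr$ precisely when it vanishes on $\fr(r,p)$. Hence $KG_pD$ is the module $D$ concentrated at $p$.

It follows that $M$, concentrated at $p$ and with $\fr$ acting as zero, is both a subobject of $J$ and an essential subobject of $G_pD$. Its inclusion in $J$ therefore extends to a monomorphism $G_pD \to J$. Take $q=S^{-1}p$.
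\end{proof}

\begin{Theorem}
\label{thm:char}
For a semiinjective object $I$, the following are equivalent.
\begin{enumerate}
  \item $I$ is minimal.

  \item $I$ has no non-zero exact subobject.

  \item Every weak equivalence with source $I$ is split monic.

  \item Every endomorphism of $I$ which becomes invertible in $\cD_Q(A)$ is invertible in $\QMod$.

  \item At no vertex $q$ is there a monomorphism $\mu \colon D \to I(q)$ from a non-zero injective $A$-module such that $\mu^\sharp$ is monic.

  \item At no vertex $q$ is there a monomorphism $\mu \colon M \to I(q)$ from a non-zero $A$-module such that $\mu^\sharp$ is monic.

  \item At no vertex $q$ is there a monomorphism $\mu \colon M \to I(q)$ from a non-zero $A$-module such that the image of $F_q\mu$ meets the kernel of $\varepsilon_I \colon F_q(I(q)) \to I$ trivially.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from Lemma \ref{lem:envelope}.

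(ii) $\Rightarrow$ (vi): If $M \neq 0$, then $F_qM$ is a non-zero exact object, so it does not embed in $I$.

(vi) $\Rightarrow$ (v) is immediate.

(v) $\Rightarrow$ (i): If $I$ is not minimal, then Lemma \ref{lem:socle} gives a monomorphism $F_qD \to I$ with $D$ non-zero and injective. It equals $\mu^\sharp$, where $\mu$ is its restriction to $\id_q \otimes D$. This restriction is monic too, so (v) fails.

(vi) $\Leftrightarrow$ (vii): If $\mu$ is monic, then so is $F_q\mu$. Hence $\mu^\sharp=\varepsilon_I \circ F_q\mu$ is monic precisely when the image of $F_q\mu$ meets $\Ker\varepsilon_I$ trivially.

(i) $\Rightarrow$ (iii): For a weak equivalence $w \colon I \to X$, Lemma \ref{lem:lifting} gives $g \colon X \to I$ with $gw \sim \id_I$. Then $gw$ is invertible by Lemma \ref{lem:radical}.

(i) $\Rightarrow$ (iv): Such an endomorphism satisfies \eqref{eq:star} by Lemma \ref{lem:lifting}, so the proof of Theorem \ref{thm:C} applies.

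(iii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (i): Let $J \subseteq I$ be injective and write $I=I' \oplus J$. The projection $\pi \colon I \to I'$ is a weak equivalence by (P3). So $\pi$ becomes invertible in $\cD_Q(A)$, and hence so do its section $\sigma \colon I' \to I$ and the endomorphism $\sigma\pi$. Condition (iii) makes $\pi$ monic, and condition (iv) makes $\sigma\pi$ monic. In both cases $J=0$.
\end{proof}

\section{Gorenstein injective objects}
\label{sec:Gorenstein}

This section illustrates Remark \ref{rmk:general} in an arbitrary Grothendieck category $\cA$. An object of $\cA$ is \emph{Gorenstein injective} if it has the form $\Ker(T^0 \to T^1)$, where $T$ is an exact complex of injective objects such that $\Hom(J,T)$ is exact for every injective $J$.

\begin{Corollary}
Every Gorenstein injective object $G$ of $\cA$ can be written $G=G' \oplus J'$, where $J'$ is injective and $G'$ has no non-zero injective subobject. The summand $G'$ is unique up to isomorphism.
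\end{Corollary}

\begin{proof}
Choose $T$ as above, and let $\cE$ now be the class of objects $E$ for which $\Hom(E,T)$ is exact. This class satisfies (P1), since it contains the injective objects and $\Hom(-,T)$ is an exact functor taking coproducts to products. For $E$ in $\cE$ we have $\Ext^1(E,G) \cong \operatorname{H}^1\Hom(E,T)=0$. So the proof of Theorem \ref{thm:B}(ii) gives the decomposition.

If $G=G'' \oplus J''$ is another such decomposition, then $G' \to G \to G''$ and $G'' \to G \to G'$ are mutually inverse modulo $\sim$. They are isomorphisms by Lemma \ref{lem:radical}.
\end{proof}

\end{document}
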